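\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dalg}{\partial_{\mathrm{alg}}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Real rank boundaries of binary forms]{Real rank boundaries of binary forms via the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

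\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brambilla and Staglian\`o that every component of a real rank boundary of binary forms is dual to a coincident root locus. A separate construction determines exactly which loci occur.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{real rank} of a binary form $f\in R_d=\RR[x,y]_d$ is the least number of $d$-th powers of real linear forms whose span contains $f$. Over $\CC$ almost all forms of degree $d$ have the same rank, which was found by Sylvester. Over $\RR$ several ranks are taken on open sets. Write $\cR_{d,r}$ for the Euclidean interior of the set of forms of real rank $r$, and call $r$ \emph{typical} if $\cR_{d,r}\neq\emptyset$. Blekherman \cite{Ble} proved the conjecture of Comon and Ottaviani \cite{CO} that the typical ranks are the integers with $d/2<r\le d$.

The \emph{topological boundary} $\partial(\cR_{d,r})$ is the Euclidean boundary of the closure of $\cR_{d,r}$. Its Zariski closure in $\PP^d=\PP(\CC[x,y]_d)$ is the \emph{algebraic boundary} $\dalg(\cR_{d,r})$. For the largest rank this is the discriminant \cite{CO,CR}. For the smallest typical rank Lee and Sturmfels \cite{LS} expressed it through the duals of the coincident root loci $\Delta_\rho$ (see Section~\ref{secCRL}). Brambilla and Staglian\`o computed all the boundaries for $d=7,8$ in \cite{BS18}, and proved in \cite{BS21} that every algebraic boundary is a union of varieties $(\Delta_\rho)^\vee$, where $\rho$ is a partition of $d$ into at least $d-r$ parts, each of size at least $2$.

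The aim of this paper is a simpler proof of that theorem. It also yields a shorter list of partitions. For $1\le n<d/2$ let $\cP_n$ be the set of partitions of $d$ into exactly $n$ parts, each of size at least $2$. For all other $n$ put $\cP_n=\emptyset$.

\begin{theorem}\label{main}
Let $d/2<r\le d$. Then $\dalg(\cR_{d,r})$ is a union of varieties $(\Delta_\rho)^\vee$ with $\rho\in\cP_{d-r}\cup\cP_{d-r+1}$.
\end{theorem}

The proof in \cite{BS21} follows the linear space of all operators of order $r$ annihilating a form, studies its tangencies with the singular strata of the discriminant, and decomposes the pullbacks of the resulting higher associated varieties from a Grassmannian. We work instead with a single annihilator, which has only real roots and is \emph{minimal under divisibility}. Minimality ensures that moving any one of its roots contributes a nonzero power of a linear form to a certain differential. If there are more than $d-r$ distinct roots, the implicit function theorem shows that the form is interior to the closure of the forms of rank at most $r$. Otherwise the form lies on one of the dual varieties. The argument applies to every boundary point, and the parity of $d$ plays no role.

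Several ingredients come from earlier work. The apolar description of $(\Delta_\rho)^\vee$, and its use for rank boundaries, are due to Lee and Sturmfels \cite{LS}. The criterion for real border rank in Lemma~\ref{closure} is implicit in \cite[Lemma~2.3]{Ble} and is stated by Huang, Liu and Tang \cite[Corollary~2.4]{HLT}, who also apply the implicit function theorem to the roots of an annihilator in the case of biharmonic forms. Consecutive ranks are compared by adding a power of a linear form in \cite[Section~2]{BBO}. The principle that extremal polynomials with only real roots have few distinct roots is familiar from the study of symmetric polynomials, see \cite{Rie,RS}.

Section~\ref{prelim} collects the standard facts that we need. Section~\ref{interior} contains the key step, Theorem~\ref{key}, and Section~\ref{boundaries} completes the proof of Theorem~\ref{main}. Section~\ref{sharp} is a supplement on which that proof does not depend. There we show that every partition in the list occurs, as was expected in \cite[Remark~3.4]{BS21}.

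\section{Preliminaries}\label{prelim}

\subsection{Semi-algebraic sets}
We write $\overline A$, $\inte A$ and $\bd A$ for the Euclidean closure, interior and boundary of a set $A\subseteq R_d\simeq\RR^{d+1}$. We use two textbook facts, see \cite[Section~2.8 and Lemma~4.5.2]{BCR}.
\begin{enumerate}
\item[(S1)] If $A$ is semi-algebraic, then $\dim\overline A=\dim A$, and $\overline A\setminus A$ is nowhere dense.
\item[(S2)] If $U,U'$ are disjoint nonempty open semi-algebraic subsets of an open ball $W\subset R_d$, then $W\setminus(U\cup U')$ has dimension at least $d$.
\end{enumerate}

\subsection{Apolarity}
The ring $D=\RR[\partial_x,\partial_y]$ acts on $\RR[x,y]$ by differentiation, and this identifies $R_d$ with the dual space of $D_d$. Nonzero linear forms are called \emph{distinct} if no two are proportional. For $L=ax+by$ put $L^\perp=a\partial_y-b\partial_x$. If $h\in D_s$ and $s\le d$, then
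\[
h(L^d)=\tfrac{d!}{(d-s)!}\,h(a,b)\,L^{d-s},
\]
which vanishes exactly when $L^\perp$ divides $h$. By the Vandermonde determinant, the $e$-th powers of any $e+1$ distinct linear forms are a basis of $R_e$.

For $h\neq0$ the space $K(h)=\{f\in R_d:h(f)=0\}$ is the orthogonal complement of $hD_{d-s}$. Hence it has dimension $s$ and varies continuously with $h$. If $h=L_1^\perp\cdots L_s^\perp$ with distinct $L_i$, then $L_1^d,\dots,L_s^d$ is a basis of $K(h)$; this is the classical Apolarity Lemma.

We call an operator \emph{split} if it is a nonzero scalar times a product of nonzero elements of $D_1$, with repetitions allowed. For $0\le r\le d$ set
\[
B_r=\{f\in R_d: h(f)=0\text{ for some split }h\in D_r\}.
\]
Note that $B_d=R_d$, since $\partial_x^{d-1}f$ is killed by a nonzero linear operator.

\begin{lemma}[\cite{Ble,HLT}]\label{closure}
The set $B_r$ is the closure of the set of forms of real rank at most $r$.
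\end{lemma}

\begin{proof}
The split operators form a compact subset of $\PP(D_r)$, so $B_r$ is closed. The forms of rank at most $r$ are the union of the spaces $K(h)$ over the split $h\in D_r$ with distinct factors. Such $h$ are dense among the split operators, and $K(h)$ is continuous in $h$.
\end{proof}

\subsection{Coincident root loci and their duals}\label{secCRL}
Let $\rho=(\rho_1,\dots,\rho_n)\in\cP_n$. The \emph{coincident root locus} $\Delta_\rho\subset\PP(D_d\otimes\CC)$ consists of the products $\prod\ell_i^{\rho_i}$, where the $\ell_i$ are complex linear operators. Its \emph{dual variety} $(\Delta_\rho)^\vee\subset\PP^d$ is the closure of the set of hyperplanes tangent to it at smooth points. Like the dual of any irreducible variety, it is irreducible of dimension at most $d-1$, see \cite[Chapter~1]{GKZ}. Consider the semi-algebraic cone
\[
X_\rho=\bigcup_{\ell_1,\dots,\ell_n\in D_1\setminus\{0\}}K\bigl(\ell_1^{\rho_1-1}\cdots\ell_n^{\rho_n-1}\bigr)\subset R_d ,
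\]
where the $\ell_i$ need not be distinct. It is closed, again by compactness.

\begin{lemma}[cf.\ {\cite[Corollary~2.3]{LS}}]\label{dual}
The image of $X_\rho$ in $\PP^d$ lies in $(\Delta_\rho)^\vee$. The image of any semi-algebraic subset of $X_\rho$ of dimension at least $d$ is Zariski dense in $(\Delta_\rho)^\vee$.
\end{lemma}

\begin{proof}
All first derivatives of $\prod\ell_i^{\rho_i}$ with respect to the coefficients of the $\ell_i$ are divisible by $h=\prod\ell_i^{\rho_i-1}$. For general $\ell_i$ they span the tangent space of $\Delta_\rho$, so each nonzero $f\in K(h)$ is a tangent hyperplane. The continuity of $K(h)$ gives the first claim for all $\ell_i$. In the second claim the image has dimension at least $d-1$, so it lies in no proper subvariety of $(\Delta_\rho)^\vee$.
\end{proof}

\section{Minimal split annihilators}\label{interior}

An operator annihilating $f$ is called \emph{minimal} if none of its proper divisors annihilates $f$. Every split annihilator has a minimal one among its divisors.

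\begin{theorem}\label{key}
Let $h=\ell_1^{\mu_1}\cdots\ell_n^{\mu_n}$, with distinct $\ell_i\in D_1$ and $\mu_i\ge1$, be a minimal annihilator of $f\in R_d$, and let $\deg h\le r\le d$. If $n>d-r$, then $f\in\inte B_r$.
\end{theorem}

\begin{proof}
Put $s=\deg h$ and $N=n+r-s$, so that $N\ge d-s+1$. Choose distinct $L_1,\dots,L_N\in R_1$ with $L_i^\perp=\ell_i$ for $i\le n$, and choose $m\in D_1$ killing none of them. Define $\Phi:R_d\times\RR^N\to R_{d-s}$ by
\[
\Phi(F,t)=h_t\Bigl(F+\sum_{i>n}t_iL_i^d\Bigr),\qquad\text{where } h_t=\prod_{i\le n}(\ell_i+t_im)^{\mu_i}.
\]
Then $\Phi(f,0)=0$, and
\[
\frac{\partial\Phi}{\partial t_i}(f,0)=
\begin{cases}
\mu_i\,m\bigl((h/\ell_i)(f)\bigr)&\text{if } i\le n,\\
h(L_i^d)&\text{if } i>n.
\end{cases}
\]
For $i\le n$ the form $(h/\ell_i)(f)$ is nonzero by minimality and is killed by $\ell_i$, so it is a nonzero multiple of $L_i^{d-s+1}$. Thus in both cases the derivative is a nonzero multiple of $L_i^{d-s}$. Since $N\ge d-s+1$, these derivatives span $R_{d-s}$.

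By the implicit function theorem, for every $F$ near $f$ there is a $t$ with $\Phi(F,t)=0$. The split operator $h_t\prod_{i>n}L_i^\perp$ of degree $r$ then annihilates $F$, so $F\in B_r$.
\end{proof}

\begin{corollary}\label{walls}
If $d/2<r\le d$, then $\bd B_r\subseteq\bigcup_{\rho\in\cP_{d-r}}X_\rho$.
\end{corollary}

\begin{proof}
Since $B_d=R_d$, we may assume $r<d$, and then the union contains $0$. A nonzero $f\in\bd B_r$ lies in $B_r$, so it has a minimal split annihilator $h$ of degree $s\le r$. By Theorem~\ref{key}, the number $n$ of distinct factors of $h$ satisfies $1\le n\le d-r<r$. If $\ell$ is one of these factors, we can therefore break the operator $h\ell^{r-s}$ into exactly $d-r$ positive powers of linear operators, not necessarily distinct. Adding $1$ to each exponent gives a partition $\rho\in\cP_{d-r}$ with $f\in X_\rho$.
\end{proof}

\section{The algebraic boundaries}\label{boundaries}

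\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{closure} and (S1), the set of forms of rank $r$ agrees with $B_r\setminus B_{r-1}$ outside a closed nowhere dense set. Such a modification does not affect the closure of the interior, so
\begin{equation}\label{region}
\overline{\cR_{d,r}}=\overline{\inte(B_r\setminus B_{r-1})}.
\end{equation}
Hence $\partial(\cR_{d,r})\subseteq\bd B_r\cup\bd B_{r-1}$. If $r-1\le d/2$, then $\dim B_{r-1}\le2(r-1)\le d$, so $B_{r-1}$ can be omitted from \eqref{region} and from this inclusion. In either case Corollary~\ref{walls} shows that $\partial(\cR_{d,r})$ is covered by the finitely many closed sets $X_\rho$ with $\rho\in\cP_{d-r}\cup\cP_{d-r+1}$.

Let $f\in\partial(\cR_{d,r})$, and let $W$ be an open ball around $f$ meeting only those $X_\rho$ which contain $f$. The ball meets both the interior and the complement of $\overline{\cR_{d,r}}$, so $W\cap\partial(\cR_{d,r})$ has dimension at least $d$ by (S2). Hence for some $\rho$ in our list we have $f\in X_\rho$ and $\dim\bigl(X_\rho\cap\partial(\cR_{d,r})\bigr)\ge d$. By Lemma~\ref{dual}, $(\Delta_\rho)^\vee\subseteq\dalg(\cR_{d,r})$. The union of the varieties $(\Delta_\rho)^\vee$ obtained in this way is Zariski closed and contains the image of $\partial(\cR_{d,r})$, so it equals $\dalg(\cR_{d,r})$.
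\end{proof}

\begin{remark}\label{compare}
In the notation of \cite[Theorems~3.2 and~3.3]{BS21}, where $r=k+i$, the list in Theorem~\ref{main} reads as follows.
\begin{enumerate}
\item If $d=2k-1\ge3$, the partitions have length $k-1-i$ or $k-i$, and at most $k-1$. For $i=0$ the only one is $(3,2^{k-2})$, and for $i=k-1$ the only one is $(d)$.
\item If $d=2k\ge4$, the partitions have length $k-i$ or $k-i+1$, and at most $k-1$. For $i=1$ they are $(4,2^{k-2})$ and, if $k\ge3$, $(3^2,2^{k-3})$. For $i=k$ the only one is $(d)$.
\end{enumerate}
This implies all the upper bounds in those theorems, which allow every length from $d-r$ to $\lfloor d/2\rfloor$ for the intermediate ranks. For the two extreme ranks, \cite{BS21} quotes from \cite{LS,CR} that every listed partition occurs. Theorem~\ref{exact} below proves this for all ranks, without using those results.
\end{remark}

\section{Sharpness of the list}\label{sharp}

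We first construct, for each partition, a boundary point that no other partition of the same length accounts for. For $\rho=(4,3)$ the form $f$ in the proof is a multiple of the example $x^6y+3x^2y^5$ of \cite[Section~4]{BS18}.

\begin{proposition}\label{witness}
Let $\rho\in\cP_n$ and $r=d-n$. There is a form $F\in\bd B_r$ which lies in $(\inte B_{r+1})\setminus B_{r-1}$ and in no $X_\sigma$ with $\sigma\in\cP_n\setminus\{\rho\}$.
\end{proposition}

\begin{proof}
For $p\in D$ write $p(\theta)=p(\cos\theta,\sin\theta)$ and $p(\omega)=p(1,\sqrt{-1})$. Each element of $D_1$ is a multiple of some $\sin(\theta-\alpha)$, and the latter has modulus $1$ at $\omega$. For $1\le j\le n$ put
\[
\alpha_j=\frac{j\pi}{n},\quad \beta_j=\alpha_j+\frac{\pi}{2n},\quad \ell_j=\sin(\theta-\alpha_j),\qquad
w=\prod_j\ell_j,\quad h=\prod_j\ell_j^{\rho_j-1}.
\]
We call $\beta_1,\dots,\beta_n,\omega$ the \emph{nodes}. The Chebyshev product $\prod_j|\sin(\beta_j-\alpha)|=2^{1-n}|\cos n\alpha|$ is largest exactly when $\alpha$ is one of the $\alpha_j$ modulo $\pi$. Applying this to each factor of a split $p\in D_r$, we find that $\varphi=p/h$ satisfies
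\begin{equation}\label{cheb}
\prod_j|\varphi(\beta_j)|\le|\varphi(\omega)|^n,
\end{equation}
with equality only if every linear factor of $p$ is proportional to some $\ell_j$.

\smallskip
\emph{Step 1: a form with finitely many split annihilators of degree $r$.}
Put
\[
\Lambda(\psi)=\sum_j\psi(\beta_j)-n\re\psi(\omega),
\]
and define $f\in R_d$ by $P(f)=\Lambda\bigl(P/(hw)\bigr)$ for all $P\in D_d$. We claim that $p\in D_r$ annihilates $f$ if and only if $\varphi=p/h$ takes the same value at all the nodes.

The space $V=\{q/w:q\in D_n\}$ has the basis $1,\cot(\theta-\alpha_1),\dots,\cot(\theta-\alpha_n)$. The functional $\Lambda$ vanishes on $V$, because each cotangent is purely imaginary at $\omega$ and its values at the $\beta_j$ sum to zero by symmetry. Evaluation at the nodes embeds $V$ in $\RR^n\times\CC$, since a nonzero $q$ has at most $n$ roots. Its image is therefore the hyperplane $\ker\Lambda$. Now $p(f)=0$ means that $\psi\mapsto\Lambda(\varphi\psi)$ vanishes on $V$, that is, it is a multiple of $\Lambda$ on $\RR^n\times\CC$. This proves the claim.

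A split operator does not vanish at $\omega$. So every split annihilator of $f$ of degree $r$ is proportional to an element of
\[
\cN=\{p\in D_r\text{ split}: p/h=1\text{ at all the nodes}\}.
\]
For $p\in\cN$ equality holds in \eqref{cheb}, so $\cN$ is finite. Moreover $p/h$ is positive between consecutive $\alpha_j$, as it has no zero or pole there and equals $1$ at the midpoint. Finiteness implies $f\notin B_{r-1}$, since a split annihilator of degree $r-1$ could be multiplied by any linear operator. Thus $h\in\cN$ is minimal, and Theorem~\ref{key} gives $f\in\inte B_{r+1}$.

\smallskip
\emph{Step 2: a first order condition.}
Suppose that $\eps_\nu\to0^+$, that $g_\nu\to g$ in $R_d$, and that $p_\nu\in D_r$ is a split annihilator of $f+\eps_\nu g_\nu$. After rescaling and passing to a subsequence, $p_\nu$ converges to some $p\in\cN$. We claim that
\begin{equation}\label{first}
(wp)(g)\ge0 .
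\end{equation}
Since $p_\nu(f)=O(\eps_\nu)$, the operator $p_\nu$ is at distance $O(\eps_\nu)$ from the linear space of annihilators of $f$ in $D_r$. By Step~1, after rescaling by factors tending to $1$, the function $\varphi_\nu=p_\nu/h$ equals $1+O(\eps_\nu)$ at all the nodes. Take logarithms in \eqref{cheb}, and use $\log|1+z|=\re z+O(|z|^2)$ and $\Lambda(1)=0$. This gives
\[
-\eps_\nu(wp_\nu)(g_\nu)=(wp_\nu)(f)=\Lambda(\varphi_\nu)\le O(\eps_\nu^2),
\]
and \eqref{first} follows.

\smallskip
\emph{Step 3: a perturbation that singles out $h$.}
Let $c_a(\psi)$ be the sum over $j$ of the coefficients of $(\theta-\alpha_j)^{-a}$ in the Laurent expansions of $\psi$ at the $\alpha_j$. Given $M>0$, define $g',g''\in R_d$ by
\[
P(g')=-\sum_{a=2}^{d}M^a\,c_a\Bigl(\frac{P}{hw}\Bigr),\qquad
P(g'')=-\frac{P}{hw}(\beta_1)\qquad(P\in D_d).
\]
The elements of $V$ have only simple poles, so $h(g')=0$. If $p\in\cN\setminus\{h\}$, then $p/h$ is nonconstant and nonnegative, with all its poles among the $\alpha_j$. So the largest order $a$ of its poles is even and positive, and $c_a(p/h)>0$. We can therefore fix $M$ so large that $(wp)(g')<0$ for all $p\in\cN\setminus\{h\}$. Also, $(wp)(g'')=-1$ for all $p\in\cN$.

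Let $\eps_\nu\to0^+$. The form $f+\eps_\nu g'$ is killed by $h$ and so lies in $B_r$, whereas $f+\eps_\nu g''\notin B_r$ for large $\nu$ by Step~2. Hence there is a $g_\nu$ on the segment $[g',g'']$ with $F_\nu=f+\eps_\nu g_\nu\in\bd B_r$. For large $\nu$ the form $F_\nu$ lies, like $f$, in the open set $(\inte B_{r+1})\setminus B_{r-1}$.

Suppose that infinitely many $F_\nu$ lie in $X_\sigma$, where $\sigma\in\cP_n$. Apply Step~2, along a subsequence on which $g_\nu$ converges, to annihilators of the shape $\prod m_i^{\sigma_i-1}$ with $m_i\in D_1$. Their limit $p\in\cN$ has the same shape up to a scalar. If $p\neq h$, then $wp$ is negative on $[g',g'']$, contrary to \eqref{first}. So $p=h$, and since $h$ has $n$ distinct factors, $\sigma=\rho$. Thus we may take $F=F_\nu$ with $\nu$ large.
\end{proof}

\begin{theorem}\label{exact}
If $d/2<r\le d$, then
\[
\dalg(\cR_{d,r})=\bigcup_{\rho\in\cP_{d-r}\cup\cP_{d-r+1}}(\Delta_\rho)^\vee .
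\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that for $\rho\in\cP_n$ and $r=d-n$ the variety $(\Delta_\rho)^\vee$ lies in both $\dalg(\cR_{d,r})$ and $\dalg(\cR_{d,r+1})$.

The forms $\sum_{i=1}^r a_iL_i^d$ with distinct $L_i$ and nonzero $a_i$ are dense in $B_r$. Such a form has the minimal annihilator $\prod L_i^\perp$, with $r>d-r$ distinct factors. Hence $B_r=\overline{\inte B_r}$ by Theorem~\ref{key}.

Let $W$ be a small open ball around the form $F$ of Proposition~\ref{witness}. By \eqref{region},
\[
W\cap\overline{\cR_{d,r}}=W\cap B_r,\qquad W\cap\overline{\cR_{d,r+1}}=W\setminus\inte B_r .
\]
So both topological boundaries contain $W\cap\bd B_r$. This set has dimension at least $d$ by (S2), and it lies in $X_\rho$ by Corollary~\ref{walls} and the choice of $F$. By Lemma~\ref{dual} its image is Zariski dense in $(\Delta_\rho)^\vee$.
\end{proof}

\end{document}
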